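# Di-skew braces are universal for non-degenerate solutions of the Yang–Baxter equation, with envelopes of exponential size

Claude

*Autonomous unpublished manuscript*

**Abstract.** Albano and Stefanelli proved that every di-skew brace gives a bijective non-degenerate set-theoretic solution of the Yang–Baxter equation. We prove a converse: every such solution embeds in the solution of a universal di-skew brace. We also describe all di-skew braces in terms of skew braces. A solution with $n$ points embeds in a di-skew brace of order at most $n\cdot5.37^n$, and order $18^{\lfloor n/3\rfloor}$ can be necessary. For racks the exact exponential rate is $12^{1/4}$. The main step is to determine, for every $n$, the largest order of the inner automorphism group of a rack with $n$ elements.

## 1. Introduction

A *solution* is a non-empty set $X$ with a bijection $r(x,y)=(\lambda_x(y),\rho_y(x))$ of $X^2$ that satisfies the braid relation and has all $\lambda_x,\rho_y$ bijective. Its *derived rack* is
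$$x\triangleright y=L_x(y)=\lambda_x\rho_{\lambda_y^{-1}(x)}(y).$$
The maps $L_x$ and $\lambda_x$ are automorphisms of $(X,\triangleright)$, and
$$r(x,y)=\bigl(w,\lambda_w^{-1}(w\triangleright x)\bigr),\qquad w=\lambda_x(y)$$
(see [AS, §1]). Hence a map is a morphism of solutions exactly when it preserves $\lambda$ and $\triangleright$. Every rack is the derived rack of the solution $(x,y)\mapsto(y,y\triangleright x)$. We put $\operatorname{Inn}(X)=\langle L_x:x\in X\rangle$.

A *skew brace* $B$ has two group operations with $a\circ(b+c)=a\circ b-a+a\circ c$. It is a solution with $\lambda_a(b)=-a+a\circ b$ and $a\triangleright b=-a+b+a$ [GV]. Di-skew braces, recalled in §2, generalize skew braces.

### Previous results

Albano and Stefanelli [AS] prove that every di-skew brace gives a solution whose derived rack is its conjugation rack. They also prove that this solution is a hemi-semidirect product of a skew brace solution and a set. They do not determine how large this class of solutions is. The later paper [AFMS] constructs left non-degenerate solutions from other structures based on right groups.

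Every solution maps to its structure skew brace [LYZ, So, GV], but the map need not be injective. For example, the rack $x\triangleright y=y+1$ on $\mathbb Z/2$ embeds in no skew brace. Lebed and Vendramin [LV] construct finite quotients of the structure group that preserve injectivity when it holds. Every solution embeds in its structure monoid (see [CJVV]), which is infinite and in general not cancellative.

Bachiller [Ba] constructs all solutions from their permutation skew braces. For $n$ points, the general bounds I know for the permutation skew brace and for $\operatorname{Inn}(X)$ are the evident ones, $(n!)^2$ and $n!$. For involutive solutions, solvability [ESS] and a theorem of Dixon give $24^{(n-1)/3}$.

### New results

Let $B$ be a skew brace. A *$B$-set* is a non-empty set $E$ with a right action $\psi$ of $(B,+)$ and a left action $\sigma$ of $(B,\circ)$ such that
$$\sigma_a\psi_b=\psi_{\lambda_a(b)}\sigma_a.\tag{1}$$
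This is the same as an action of $(B,+)\rtimes_\lambda(B,\circ)$. Let $D(B,E)$ be the set $B\times E$ with the operations
$$
\begin{aligned}
(a,e)\vdash(b,f)&=(a+b,f),\\
(a,e)\dashv(b,f)&=(a+b,\psi_b e),\\
(a,e)\circ(b,f)&=(a\circ b,\sigma_a f).
\end{aligned}\tag{2}
$$

**Theorem A.** Up to isomorphism, the di-skew braces are exactly the structures $D(B,E)$. The homomorphisms $D(B,E)\to D(B',E')$ are the maps $\phi\times\theta$, where $\phi$ is a skew brace homomorphism, $\theta\psi_a=\psi_{\phi a}\theta$ and $\theta\sigma_a=\sigma_{\phi a}\theta$.

This strengthens the decomposition theorem of [AS] to an equivalence.

**Theorem B.** For every solution $X$ there are a di-skew brace $U(X)$ and an injective morphism of solutions $\eta:X\to U(X)$. Every morphism of solutions from $X$ to a di-skew brace $D$ extends along $\eta$ to a unique homomorphism $U(X)\to D$.

For finite $X$, let $\mu(X)$ be the least order of a di-skew brace whose solution contains a copy of $X$. Let $\mu(n)$ be the maximum of $\mu(X)$ over solutions with $n$ points, and let $\mu_{\rm rack}(n)$ be the maximum over racks. Define $h$ by
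$$h(1),\dots,h(6)=1,2,6,12,20,36,\qquad h(n+4)=12\,h(n)\quad(n\ge3).$$

**Theorem C.** Let $X$ be a solution with $n$ points, and let $P_X$ be its permutation skew brace.

1. $|P_X|\le\mu(X)\le n|P_X|$, and $|P_X|\le h(n)\,24^{(n-1)/3}<5.37^n$.
2. $18^{\lfloor n/3\rfloor}\le\mu(n)\le n\cdot5.37^n$. Thus $\log\mu(n)=\Theta(n)$.
3. $h(n)\le\mu_{\rm rack}(n)\le n\,h(n)$. Thus $\mu_{\rm rack}(n)^{1/n}\to12^{1/4}$.

**Theorem D.** The largest order of $\operatorname{Inn}(X)$ for a rack $X$ with $n$ elements is exactly $h(n)$. For $n\ne2$ it is attained by a quandle.

In particular, if a group is generated by a conjugation-invariant set of $n$ elements, its centre has index at most $h(n)\le12^{n/4}$.

Theorems A and B have short proofs. They combine the semidirect product actions used in [So, Ba] with an analogue of the graph embedding of Leibniz algebras in [KW]. Most of the work is in Theorem D, which depends on the classification of finite simple groups through the results quoted in §4.2. I do not determine the exact exponential rate of $\mu(n)$. Theorem C places it between $2.62$ and $5.37$.

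## 2. Proof of Theorem A

By the structure theorem for generalized digroups [Ki, SVW], we may take a *g-digroup* to be a set $D=A\times E$ with the first two operations of (2). Here $(A,+)$ is a group, not necessarily abelian, and $\psi$ is a right action of $A$ on a non-empty set $E$.

For $u=(a,e)$, the symbol $u^{-1}$ denotes an element with first coordinate $-a$. Its second coordinate never matters below.

A *di-skew brace* [AS] is a g-digroup with a further associative operation $\circ$, whose left translations are bijective, such that
$$
\begin{aligned}
u\circ(v\vdash w)&=(u\circ v)\vdash u^{-1}\vdash(u\circ w),&&\text{(D1)}\\
u\circ(v\dashv w)&=(u\circ v)\dashv u^{-1}\dashv(u\circ w),&&\text{(D2)}\\
(u\vdash v)\circ w&=(u\dashv v)\circ w.&&\text{(D3)}
\end{aligned}
$$
By the main theorem of [AS], it is a solution with
$$\lambda_u(v)=u^{-1}\vdash(u\circ v),\qquad u\triangleright v=u^{-1}\vdash v\dashv u.$$

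We first note that a map $F:A\times E\to A'\times E'$ preserves $\vdash$ exactly when $F=\phi\times\theta$ with $\phi$ a group homomorphism (compare [AFMS]). Indeed, such an $F$ preserves idempotents, so $F(0,f)=(0,\theta f)$. Apply $F$ to $(b,f)=(b,e)\vdash(0,f)$. The second coordinate of $F(b,f)$ is then $\theta f$, and the first is independent of $f$. The converse is clear. Moreover, $\phi\times\theta$ preserves $\dashv$ exactly when $\theta\psi_b=\psi_{\phi b}\theta$ for all $b$.

Now let $\circ$ be any operation on $D$ with bijective left translations. Write $u\circ v=u\vdash\Lambda_u(v)$, so that each $\Lambda_u$ is a permutation.

After cancelling $u\vdash{}$ on the left, (D1) and (D2) say that $\Lambda_u$ preserves $\vdash$ and $\dashv$. Axiom (D3) says that $\Lambda_{(a,e)}$ depends only on $a$; for necessity take $v=(0,f)$. So the three axioms together are equivalent to
$$(a,e)\circ(b,f)=(a+\lambda_a b,\ \sigma_a f),$$
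where $\lambda_a\in\operatorname{Aut}(A)$ and $\sigma_a\in\operatorname{Sym}(E)$ satisfy (1).

Put $a\circ b=a+\lambda_a b$. The operation $\circ$ on $D$ is associative exactly when $\circ$ is associative on $A$ and $\sigma_{a\circ b}=\sigma_a\sigma_b$. In that case $(A,\circ)$ has the right identity $0$ and right inverses $\lambda_a^{-1}(-a)$, so it is a group. Additivity of $\lambda_a$ is the skew brace law.

Thus $D$ is a di-skew brace exactly when $A$ is a skew brace, $E$ is an $A$-set and $D=D(A,E)$. Finally, $\phi\times\theta$ preserves $\circ$ exactly when $\phi$ does and $\theta\sigma_a=\sigma_{\phi a}\theta$. ∎

The solution on $D(B,E)$ is therefore given by
$$\lambda_{(a,e)}(b,f)=(\lambda_a b,\sigma_a f),\qquad(a,e)\triangleright(b,f)=(-a+b+a,\psi_a f).\tag{3}$$

## 3. The universal envelope

We use the following known result ([LYZ, Theorem 9], [So], [GV, Theorem 3.9]; see also [Ba, §3]). For every solution $X$ there are a skew brace $G_X$ and a morphism of solutions $\iota:X\to G_X$ such that, on the generators $\iota(x)$,
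$$(G_X,\circ)=\langle X\mid x\circ y=\lambda_x(y)\circ\rho_y(x)\rangle,$$
$$(G_X,+)=\langle X\mid x+y=y+(y\triangleright x)\rangle.$$
Every morphism of solutions from $X$ to a skew brace equals $\phi\iota$ for a unique skew brace homomorphism $\phi$.

### Proof of Theorem B

We have $\lambda_x\lambda_y=\lambda_{\lambda_x(y)}\lambda_{\rho_y(x)}$ and $L_yL_x=L_{y\triangleright x}L_y$. By the presentations, there are a left action $\sigma$ of $(G_X,\circ)$ and a right action $\psi$ of $(G_X,+)$ on $X$ with
$$\sigma_{\iota x}=\lambda_x,\qquad\psi_{\iota x}=L_x.$$

Let $a=\iota x$. The right actions $b\mapsto\sigma_a\psi_b\sigma_a^{-1}$ and $b\mapsto\psi_{\lambda_a b}$ agree on the generators, because $\lambda_x$ is a rack automorphism. So they are equal. The elements $a$ for which (1) holds for all $b$ form a subgroup of $(G_X,\circ)$. Hence $X$ is a $G_X$-set. Checking on generators also gives
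$$\iota(\sigma_a x)=\lambda_a(\iota x),\qquad\iota(\psi_a x)=-a+\iota x+a.\tag{4}$$

Put
$$U(X)=D(G_X,X),\qquad\eta(x)=(\iota x,x).$$
The map $\eta$ is injective, and it is a morphism by (3).

Let $f=(f_1,f_2):X\to D(B,E)$ be a morphism of solutions. By (3), $f_1$ is a morphism, and
$$f_2\lambda_x=\sigma_{f_1x}f_2,\qquad f_2L_x=\psi_{f_1x}f_2.$$
Write $f_1=\phi\iota$. The identities $f_2\sigma_a=\sigma_{\phi a}f_2$ and $f_2\psi_a=\psi_{\phi a}f_2$ hold for $a\in\iota(X)$. They hold on a multiplicative and an additive subgroup respectively, and so for all $a$. By Theorem A, $\phi\times f_2$ is a homomorphism, and it is the only one extending $f$. ∎

### The permutation skew brace

Let $I=\{a\in G_X:\sigma_a=\psi_a=\mathrm{id}\}$. We recall why this is an ideal. By (4), each $a\in I$ is additively central and has $\lambda_a=\mathrm{id}$. Thus $a\circ b=a+b$ for all $b$, and $I$ is a subgroup for both operations. If $\bar g$ is the multiplicative inverse of $g$, then
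$$g\circ a\circ\bar g=g+\lambda_g(a)-g=\lambda_g(a).$$
This element lies in $\ker\sigma$, and by (1) it lies in $\ker\psi$.

The quotient $P_X=G_X/I$ is the *permutation skew brace* of [So, Ba]. The set $X$ is a $P_X$-set.

**Proposition 1.** Let $X$ be a solution with $n$ points, and put $J=\{a\in P_X:\psi_a=\mathrm{id}\}$.

1. $|P_X|=|\operatorname{Inn}(X)|\,|J|$, and $|J|=|\sigma(J)|\le24^{(n-1)/3}$.
2. $X$ embeds in $D(P_X,X)$.
3. If $X$ embeds in $D(B,E)$, then $P_X$ is a quotient of a sub-skew brace of $B$.

*Proof.* (1) The image of $\psi$ is $\operatorname{Inn}(X)$, which gives the first equality. By (1) and (4), $J$ is $\lambda$-invariant and additively central. It is therefore a sub-skew brace with abelian additive group. By the definition of $I$, the action $\sigma$ embeds $(J,\circ)$ in $S_n$.

The Hall subgroups of $(J,+)$ are characteristic, so they are also Hall subgroups of $(J,\circ)$. By P. Hall's criterion $(J,\circ)$ is solvable, as in [ESS]. Dixon's theorem [DM, Theorem 5.8B] states that a solvable subgroup of $S_n$ has order at most $24^{(n-1)/3}$.

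(2) Use the map $x\mapsto(\iota x+I,x)$.

(3) Let $f=(\phi\iota,f_2)$ be an embedding and let $a\in\ker\phi$. By (4) and the equivariance of $f_2$, we have $f(\sigma_a x)=f(x)=f(\psi_a x)$ for all $x$. Hence $\ker\phi\subseteq I$, and $P_X$ is a quotient of $\phi(G_X)$. ∎

## 4. Proof of Theorem D

### 4.1. Numerical facts

**Lemma 2.**

1. $h(a)h(b)\le h(a+b)$, $\ h(n+1)\ge\frac53h(n)$, and $\max\{n,n(n-1)\}\le h(n)\le12^{n/4}$.
2. $3^d\le h(2d)$ for $d\ge2$, and $2^{\lfloor2m/3\rfloor}\le h(m)$ for $m\ge1$.
3. For $q\ge2$ and $m\ge1$, the ratio $R=h(qm)/h(m)$ satisfies
$$R\ge h((q-1)m),\qquad R\ge h(q),\qquad R\ge qm,\qquad R^2\ge h(q)^m.$$

*Proof.* (1) The recursion reduces each assertion to arguments $a,b,n\le6$. These cases follow from
$$h(1),\dots,h(12)=1,2,6,12,20,36,72,144,240,432,864,1728.$$

(2) Check $d=2,3$ and $m=1,2,3$. Then use $h(2d+4)=12h(2d)$ and $h(m+3)\ge6h(m)$.

(3) The first inequality follows from (1). It gives the second for $m\ge2$, and for $m=1$ the second is an equality.

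The third is clear for $m=1$. For $m=2$ we have $R\ge q(2q-1)\ge2q$. For $m\ge3$, put $u=(q-1)m\ge3$; then $R\ge u(u-1)\ge2u\ge qm$.

Finally, $h(m)^2\le h(qm)$ gives $R^2\ge h(qm)\ge h(q)^m$. ∎

### 4.2. Almost simple groups

We use four published facts.

* **(F1)** [Ma, Theorem 1.1 and Corollary 1.2]. A primitive group of degree $q$ that does not contain $A_q$ has order less than $3^q$. An almost simple primitive group of degree $q$ is an alternating or symmetric group acting on subsets of a fixed size, or is a 4-transitive Mathieu group, or has order at most
$$b(q)=q\prod_{i=0}^{\lfloor\log_2q\rfloor-1}(q-2^i).$$
* **(F2)** [DM, Appendix B]. The almost simple primitive groups of degree at most $24$ that are not 2-transitive are $A_d$ and $S_d$ on pairs, for $d=5,6,7$, and $\mathrm{PGL}_2(7)$ in degree $21$.
* **(F3)** [St]. A finite latin quandle has a solvable inner automorphism group. Here *latin* means that all maps $x\mapsto x\triangleright y$ are bijective.
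* **(F4)** [AsG]. Every finite simple group $T$ is 2-generated. For non-abelian $T$ this gives $|\operatorname{Out}T|\le|T|$.

**Lemma 3.** Let $T$ be a finite non-abelian simple group and let $1\ne s\in\operatorname{Aut}T$. Let $\Omega$ be the set of $T$-conjugates of $s$, and let $H$ be the normalizer of $\Omega$ in $\operatorname{Aut}T$. Then $|H|\le h(|\Omega|)$.

*Proof.* Put $q=|\Omega|>1$. The group $H$ contains $T$ and $s$, so $\Omega$ is a conjugacy class of $H$. Every non-trivial normal subgroup of $H$ contains $T$, which is transitive on $\Omega$. So $H$ acts faithfully on every invariant partition of $\Omega$ with more than one part.

Suppose that $H\cong A_d$ or $S_d$, where $d\ge5$. Non-identity classes of these groups have at least $\binom d2$ elements. By Lemma 2,
$$|H|\le d!\le(d-1)!\,(d-2)!=\prod_{i=2}^{d-1}i(i-1)\le h\!\left(\tbinom d2\right)\le h(q).$$
From now on we exclude these groups.

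If $H$ is imprimitive on $\Omega$, it acts faithfully and primitively on $d$ blocks for some $2\le d\le q/2$. By (F1), $|H|<3^d\le h(2d)\le h(q)$.

Next, $H$ cannot be 2-transitive on $\Omega$. Suppose it is, and consider the $C_H(s)$-equivariant map $x\mapsto xsx^{-1}$ of $\Omega$. If it sent one $x\ne s$ to $s$, it would send every $x$ to $s$, and then $s$ would act trivially. So it maps the transitive $C_H(s)$-set $\Omega\setminus\{s\}$ onto itself and is bijective. Hence the conjugation quandle $\Omega$ is latin. Its inner automorphism group $\langle\Omega\rangle$ contains $T$, contradicting (F3).

It remains to treat primitive groups that are not 2-transitive. If $q\le24$, then (F2) gives $q=21$ and $|H|=336\le h(21)$. If $q\ge25$, then (F1) gives $|H|\le b(q)$. We have
$$b(25)=4\,926\,600<4\,976\,640=h(25),$$
$$b(32)=319\,979\,520<429\,981\,696=h(32).$$
For $a\ge6$ we have $b(2^a)\le2^{a(a+1)}\le8^{2^{a-2}}\le h(2^a)$. If $q\ge25$ and $q+1$ is not a power of two, then
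$$\frac{b(q+1)}{b(q)}\le\Bigl(1+\frac2q\Bigr)^{1+\log_2q}\le e^{2(1+\log_2q)/q}<\frac53\le\frac{h(q+1)}{h(q)}.$$
So $b(q)\le h(q)$ for all $q\ge25$. ∎

### 4.3. The main estimate

**Theorem 4.** Let a group $G$ act faithfully on a finite set $X$. Suppose that $\ell:X\to G$ satisfies $\ell(g\cdot x)=g\ell(x)g^{-1}$ and that $\ell(X)$ generates $G$. Then
$$|G|\le\prod_O h(|O|),$$
where $O$ runs over the orbits of $G$ on $X$.

*Proof.* We use induction on $|G|$, and may assume $G\ne1$.

If $Z(G)=1$, replace $X$ by $\ell(X)$ with the conjugation action. This action is faithful. Each new orbit is the image of an old one, so the product does not increase. In this case we may therefore assume that $X\subseteq G$ and that $\ell$ is the inclusion.

Choose a minimal normal subgroup $N$ of $G$. If $Z(G)\ne1$, choose it central of prime order. Call the $N$-orbits *blocks*, and let $K\ge N$ be the kernel of the action of $G$ on the set of blocks. We write $K^Y$ for the group induced by $K$ on an invariant set $Y$.

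For $k\in K$ and $x\in X$, there is $v\in N$ with $k\cdot x=v\cdot x$. Then $k\ell(x)k^{-1}=v\ell(x)v^{-1}\in\ell(x)N$. Since $\ell(X)$ generates $G$,
$$[K,G]\le N.\tag{5}$$

Suppose the orbit $O$ consists of $m_O$ blocks of size $q_O$. The group $G/K$ acting on the blocks, with the map $N\cdot x\mapsto\ell(x)K$, satisfies the hypotheses. By induction $|G/K|\le\prod_O h(m_O)$. It therefore suffices to prove
$$|K|\le\prod_O R_O,\qquad R_O=\frac{h(q_Om_O)}{h(m_O)}\ge1.\tag{6}$$
Call $O$ *active* if $q_O>1$. There is at least one active orbit, and $K$ fixes all other orbits pointwise.

**Step 1: the case $Z(G)\ne1$.** Let $|N|=p$, let $O$ be active, and let $x\in O$. Then $q_O=p$, $N\cap G_x=1$ and $K=N\times K_x$.

For $k\in K_x$, put $\chi_k(g)=g^{-1}kgk^{-1}$. By (5) and the centrality of $N$, this is a homomorphism $G\to N$. It is trivial on $N$. It is also trivial on $G_x$, because $N\cap G_x=1$. It determines the action of $k$ on $O$, since
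$$kg\cdot x=\chi_k(g)\,g\cdot x.$$
At most $|G:NG_x|=m_O$ homomorphisms $G\to C_p$ are trivial on $NG_x$: their number is the index of the intersection of their kernels. Hence $|K^O|\le pm_O\le R_O$ by Lemma 2. Since $K$ embeds in $\prod_O K^O$, this proves (6).

From now on $Z(G)=1$ and $X\subseteq G$. If $1\ne M\le K$ is normal in $G$, then $1\ne[M,G]\le M\cap N$. By the minimality of $N$,
$$\text{every non-trivial normal subgroup of $G$ inside $K$ contains $N$.}\tag{7}$$
In particular, $K$ acts faithfully on each active orbit.

**Step 2: if $\Omega$ is a block of size $q>1$, then $|K^\Omega|\le h(q)$.** Fix $x\in\Omega$. As in the analysis of simple quandles [AnG], we distinguish abelian and non-abelian $N$.

*Suppose that $N$ is abelian.* By (5), $K$ acts on the irreducible $G$-module $N$ by module endomorphisms. By the theorems of Schur and Wedderburn, these generate a finite field $\mathbb F$.

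Since $K=NK_x$, the stabilizer $N_x$ is $K$-invariant, so it is an $\mathbb F$-subspace. Under the identification of $\Omega$ with $N/N_x$, the group $K_x$ acts by scalars. Also $|\mathbb F|\le|N/N_x|=q$. Hence
$$|K^\Omega|\le q(q-1)\le h(q).$$

*Suppose that $N$ is a direct product of copies of a non-abelian simple group $T$.* The group $G$ permutes the factors transitively. By (7), $C_K(N)=1$.

Let $\Sigma$ be the set of factors not centralized by $x$, and put $j=|\Sigma|\ge1$. This set is invariant under $x$. It is the same for all elements of $\Omega$, so it is also invariant under $K$.

If $j=1$, then $x$ induces an automorphism $s\ne1$ of the single factor in $\Sigma$. Restriction to that factor identifies $\Omega$, $K$-equivariantly, with the set of $T$-conjugates of $s$. Lemma 3 gives $|K^\Omega|\le h(q)$.

Let $j\ge2$. By (5), the group induced by $K$ on the set of all factors centralizes a transitive group, so it is semiregular. It preserves $\Sigma$, so its order is at most $j$. Let $K_0\le K$ be the kernel of this action.

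Suppose that $k\in K_0$ induces an inner automorphism on one factor. All $G$-conjugates of $k$ lie in $kN$, so $k$ induces an inner automorphism on every factor. Then $k\in NC_K(N)=N$. Thus $K_0/N$ embeds in $\operatorname{Out}T$. The factors outside $\Sigma$ act trivially on $\Omega$, so (F4) gives
$$|K^\Omega|\le|T|^j\,|K:N|\le j\,|T|^{j+1}.\tag{8}$$

Let $\kappa$ be the minimum of $|T:C_T(s)|$ over $1\ne s\in\operatorname{Aut}T$. Then $\kappa\ge5$, and $|T|\le h(\kappa)$ by Lemma 3. By Burnside's $p^aq^b$ theorem, $T$ has an element of order at least $5$, so $|T|\ge5\kappa$.

The index $q=|N:C_N(x)|$ is a product of contributions from the cycles of $x$ on $\Sigma$. A cycle of length $u=1$ contributes at least $\kappa$. A cycle of length $u\ge2$ contributes at least $|T|^{u-1}$, because an element fixed by $x$ is determined on that cycle by one coordinate. In both cases the contribution is at least $(5\kappa)^{u/2}$. Hence
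$$q\ge(5\kappa)^{j/2}\ge5^{j-1}\kappa\ge(j+1)\kappa+j.$$
By (8) and Lemma 2, $|K^\Omega|\le h(j)h(\kappa)^{j+1}\le h(q)$. This completes Step 2.

**Step 3: there are at least two active orbits.** For each active orbit $O$, faithfulness on $O$, Step 2 and Lemma 2 give
$$|K|\le h(q_O)^{m_O}\le R_O^2.$$
For distinct active orbits $O,O'$ it follows that $|K|\le R_OR_{O'}$. This proves (6).

**Step 4: there is exactly one active orbit $O$.** Write $q,m,R$ for $q_O,m_O,R_O$. The elements of $X\setminus O$ are fixed by $K$, so they commute with $K$.

Suppose first that every element of $O$ stabilizes every block in $O$. The pointwise stabilizer in $K$ of one such block is then normalized by all of $X$, and hence by $G$. It does not contain $N$, so it is trivial by (7). Step 2 gives $|K|\le h(q)\le R$.

Otherwise, some $y\in O$ sends a block $\Omega_1\subseteq O$ to a different block $\Omega_2$. Let $\Omega_0$ be the block containing $y$. An element of $K$ that fixes $\Omega_0$ pointwise commutes with $y$. It therefore fixes $\Omega_1$ pointwise exactly when it fixes $\Omega_2$ pointwise. At least one of $\Omega_1,\Omega_2$ differs from $\Omega_0$. So some block $\Omega\subseteq O$ has the following property:

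> There is a set $S(\Omega)$ of at most two other blocks in $O$ such that any element of $K$ fixing them pointwise also fixes $\Omega$ pointwise.

Since $K$ is normal and $G$ is transitive on $O$, every block in $O$ has this property.

We now use the standard random ordering argument. Order the $m$ blocks uniformly at random, and discard each $\Omega$ that comes after all members of $S(\Omega)$. Each block is discarded with probability at least $1/3$. So some ordering retains $t\le\lfloor2m/3\rfloor$ blocks.

By induction along this ordering, an element of $K$ that fixes the retained blocks pointwise fixes $O$ pointwise, and is therefore trivial. Hence $|K|\le h(q)^t$ by Step 2. If $q\ge3$, then $qt\le(q-1)m$, and
$$h(q)^t\le h((q-1)m)\le R.$$
If $q=2$, then $h(q)^t=2^t\le h(m)\le R$. This proves (6) in the last case. ∎

### 4.4. Conclusion of the proof of Theorem D

Apply Theorem 4 with $G=\operatorname{Inn}(X)$ and $\ell(x)=L_x$. By Lemma 2,
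$$|\operatorname{Inn}(X)|\le\prod_O h(|O|)\le h(n).$$

For sharpness, let $Q_q$, for $q=3,4,5$, be the quandle on $\mathbb F_q$ with
$$x\triangleright y=\omega y+(1-\omega)x,$$
where $\omega$ generates $\mathbb F_q^\times$. Its inner automorphism group is $\mathrm{AGL}_1(q)$, of order $q(q-1)=h(q)$.

In a disjoint union whose components act trivially on each other, the inner automorphism group is the direct product of those of the components. So $Q_3,Q_4,Q_5$ and $Q_3\sqcup Q_3$ attain $h(3),\dots,h(6)$. Adding copies of $Q_4$ covers every $n\ge3$. The case $n=1$ is trivial. For $n=2$, use the rack $x\triangleright y=y+1$ on $\mathbb Z/2$. ∎

## 5. Proof of Theorem C

(1) Theorem A and parts (2) and (3) of Proposition 1 give $|P_X|\le\mu(X)\le n|P_X|$. Part (1) of that proposition and Theorem D give
$$|P_X|\le h(n)\,24^{(n-1)/3}.$$
Finally, $h(n)\le12^{n/4}$ and $12^{1/4}24^{1/3}<5.37$.

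(2) The upper bound follows from (1). For the lower bound, consider
$$r(a,b)=(b+1,\ 1-a-b)$$
on $\mathbb Z/3$. It is bijective and non-degenerate. Both sides of the braid relation send $(a,b,c)$ to $(c+2,\ 2-b-c,\ a+b-c)$. Its derived rack is $a\triangleright b=-a-b$, which is $Q_3$.

Let $X$ be the disjoint union of $k=\lfloor n/3\rfloor$ copies of this solution and $n-3k$ single points. Put $r(x,y)=(y,x)$ for points in different components. This is a solution, and $|\operatorname{Inn}(X)|=6^k$.

For $x$ in one of the copies, consider the element
$$\iota x+\iota x=\iota x\circ\iota(\lambda_x^{-1}x).$$
Under $\psi$ it acts as $L_x^2=\mathrm{id}$. Under $\sigma$ it acts as $\lambda_x^2$, a 3-cycle on that copy. Hence $|J|=|\sigma(J)|\ge3^k$. By Proposition 1, $\mu(X)\ge|P_X|\ge18^k$.

(3) For a rack, $\sigma$ is trivial, so $J=0$ and $|P_X|=|\operatorname{Inn}(X)|$. Now apply (1) and Theorem D. ∎

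## References

[AFMS] A. Albano, A. Facchini, M. Mazzotta, P. Stefanelli, *Right groups and the set-theoretic Yang–Baxter equation*, arXiv:2605.25660.

[AS] A. Albano, P. Stefanelli, *Generalized digroups, di-skew braces, and solutions of the set-theoretic Yang–Baxter equation*, arXiv:2505.15387.

[AnG] N. Andruskiewitsch, M. Graña, *From racks to pointed Hopf algebras*, Adv. Math. 178 (2003).

[AsG] M. Aschbacher, R. Guralnick, *Some applications of the first cohomology group*, J. Algebra 90 (1984).

[Ba] D. Bachiller, *Solutions of the Yang–Baxter equation associated to skew left braces, with applications to racks*, J. Knot Theory Ramifications 27 (2018); arXiv:1611.08138.

[CJVV] I. Colazzo, E. Jespers, A. Van Antwerpen, C. Verwimp, *Left non-degenerate set-theoretic solutions of the Yang–Baxter equation and semitrusses*, J. Algebra 610 (2022).

[DM] J. D. Dixon, B. Mortimer, *Permutation Groups*, Springer, 1996.

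[ESS] P. Etingof, T. Schedler, A. Soloviev, *Set-theoretical solutions to the quantum Yang–Baxter equation*, Duke Math. J. 100 (1999).

[GV] L. Guarnieri, L. Vendramin, *Skew braces and the Yang–Baxter equation*, Math. Comp. 86 (2017).

[Ki] M. K. Kinyon, *Leibniz algebras, Lie racks, and digroups*, J. Lie Theory 17 (2007).

[KW] M. K. Kinyon, A. Weinstein, *Leibniz algebras, Courant algebroids, and multiplications on reductive homogeneous spaces*, Amer. J. Math. 123 (2001).

[LV] V. Lebed, L. Vendramin, *On structure groups of set-theoretic solutions to the Yang–Baxter equation*, Proc. Edinb. Math. Soc. 62 (2019).

[LYZ] J.-H. Lu, M. Yan, Y.-C. Zhu, *On the set-theoretical Yang–Baxter equation*, Duke Math. J. 104 (2000).

[Ma] A. Maróti, *On the orders of primitive groups*, J. Algebra 258 (2002).

[SVW] O. P. Salazar-Díaz, R. Velásquez, L. A. Wills-Toro, *Generalized digroups*, Comm. Algebra 44 (2016).

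[So] A. Soloviev, *Non-unitary set-theoretical solutions to the quantum Yang–Baxter equation*, Math. Res. Lett. 7 (2000).

[St] A. Stein, *A conjugacy class as a transversal in a finite group*, J. Algebra 239 (2001).
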